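\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\e}{\varepsilon}
\newcommand{\br}{\mathbb R}
\newcommand{\bz}{\mathbb Z}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\cK}{\mathcal K}
\newcommand{\cS}{\mathcal S}
\DeclareMathOperator{\rot}{rot}
\DeclareMathOperator{\dv}{div}

\title{Complete asymptotic expansion and optimal convergence rate for a micropolar fluid flow in a thin domain with a free and rough boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
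We study the unsteady flow of a micropolar lubricant in a 2D film whose thickness and roughness have the same order $\e$. Boukrouche and Paoli identified the weak two-scale limit of this flow. Under their assumptions we prove that velocity, micro-rotation and pressure converge strongly away from the initial time. For smooth data we justify an expansion to every order, in every $C^m$ norm, for arbitrary initial data and uniformly for all times after a short initial layer. In particular the convergence is uniform with rate $\e$, and we show that this rate is optimal for every rough profile. The expansion also holds when the micropolar coupling and a small, $\e$-independent Reynolds number are kept in the limit. The pressure then solves a nonlinear Reynolds equation.
\end{abstract}

\section{Introduction}\label{s1}

Eringen's micropolar model \cite{Er} adds to the Navier--Stokes equations a balance law for the rotation of the particles carried by a fluid. It is used in lubrication, where the film may be so thin that this internal structure matters. Its mathematical theory is presented in \cite{Lu}.

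We consider the model of a bearing studied by Boukrouche and Paoli in \cite{BP}. The film occupies
\[
\Omega^\e=\{z\in\br^2:\ 0<z_1<L,\ 0<z_2<\e h(z_1,z_1/\e)\},
\]
where $h$ is smooth, positive and periodic in both variables. The velocity $u^\e$, the pressure $p^\e$ and the micro-rotation $\omega^\e$ are $L$-periodic in $z_1$ and solve
\begin{equation}\label{phys}
\begin{aligned}
&u^\e_t-(\nu+\nu_r)\Delta u^\e+(u^\e\cdot\nabla)u^\e+\nabla p^\e=2\nu_r\rot\omega^\e+f^\e,\qquad \dv u^\e=0,\\
&\omega^\e_t-\alpha\Delta\omega^\e+(u^\e\cdot\nabla)\omega^\e+4\nu_r\omega^\e=2\nu_r\rot u^\e+g^\e .
\end{aligned}
\end{equation}
Here $\nu,\nu_r,\alpha>0$, $\rot u=\partial_1u_2-\partial_2u_1$ and $\rot\omega=(\partial_2\omega,-\partial_1\omega)$. The flat wall drives the fluid, which slips along the rough wall:
\begin{equation}\label{physbc}
\begin{aligned}
&u^\e=(U_0(t),0),\quad \omega^\e=W_0(t)&&\text{for } z_2=0,\\
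&u^\e\cdot n=0,\quad \frac{\partial u^\e}{\partial n}\cdot\tau=0,\quad\omega^\e=0&&\text{for } z_2=\e h(z_1,z_1/\e),
\end{aligned}
\end{equation}
where $n$ and $\tau$ are the unit normal and tangent vectors.

The main result of \cite[Section 5]{BP} is the following. Suppose that $U_0,W_0\in H^1(0,T)$, that $\e^2f^\e$ and $\e^2g^\e$ are given by continuous two-scale profiles, and that the initial data are $O(1/\e)$ in quadratic mean. Then $u^\e$, $\omega^\e$ and $\e^2p^\e$ converge weakly in the two-scale sense, the pressure in a space of type $H^{-1}$ in time. The limits are given by linear, decoupled cell problems and a linear Reynolds equation. No rate is obtained.

This scaling of the roughness was analysed for the stationary Stokes system by Bayada and Chambat \cite{BC}; see also \cite{Mi,BCC}. For micropolar fluids, Bayada and \L ukaszewicz \cite{BL} derived a Reynolds equation for smooth walls in a regime where the coupling persists in the limit. Su\'arez-Grau \cite{SG} extended it to periodic rough walls, for the stationary linearized system in dimension three. Limit problems with heat transfer or other wall laws are derived in \cite{PS,BPS,BPZ}. Inertia was kept in the limit by Bourgeat and Maru\v si\'c-Paloka \cite{BM}, who obtained a nonlinear filtration law for a stationary Newtonian flow in a periodically constricted channel. Expansions with error estimates are known for stationary micropolar flows in wavy tubes \cite{DPS} and for unsteady ones in a thin pipe without roughness \cite{BPR}. They are also known for stationary Stokes flows in films which are smooth \cite{Wi}, or whose roughness is much smaller than their thickness \cite{CM}. We know of no error estimate for the unsteady nonlinear problem \eqref{phys}--\eqref{physbc}, in which the shape of the cell also varies along the film.

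We prove such estimates to every order. For smooth forces and wall data, the first of them reads
\begin{equation}\label{first}
\sup_{t\ge t_\e}\ \sup_{z\in\Omega^\e}\Big(\big|(u^\e,\omega^\e)(t,z)-\bar v^0(t,z_1,z/\e)\big|+\big|\e^2p^\e(t,z)-p^0(t,z_1)\big|\Big)\le C\e ,
\end{equation}
where $(\bar v^0,p^0)$ is the limit found in \cite{BP}. The constant $C$ does not depend on the initial data, and $t_\e=O(\e^2|\log\e|)$ for the initial data of \cite{BP}. We work with a larger family of scalings, in which the convection and the coupling may both remain in the limit. The nonlinear cell problem which then appears is the micropolar analogue of that of \cite{BM}. The proof combines multiple-scale expansions \cite{BLP}, written for a stream function as in \cite{Wi}, with the energy method of hydrodynamic stability \cite{Se} and with versions of the classical 2D regularity estimates \cite{Te} that are uniform in the length of the domain.

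In Section \ref{s2} we rescale the system and solve the cell problem and the Reynolds equation (Proposition \ref{cell}). Section \ref{s3} contains estimates, uniform in $\e$, for the difference between the solution and an approximate solution. Approximate solutions of every order are built in Section \ref{s4}. The main results are in Section \ref{s5}. Theorem \ref{main} justifies the expansion. Theorem \ref{strong} gives strong convergence under the assumptions of \cite{BP}, with the pressure in $L^2$ in time, and identifies the initial data for which the energy norm converges up to $t=0$. Theorem \ref{sharp} shows that, for every rough profile, the rate in \eqref{first} is optimal for each of the three unknowns. Section \ref{s6} discusses the nonlinearity of the limit and the assumptions.

\section{Existence and uniqueness results}\label{s2}

Let $\Lambda=\br/L\bz$ and $\mathbb T=\br/\bz$. We assume that
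\[
h\in C^\infty(\Lambda\times\mathbb T),\qquad 0<h_m\le h\le h_M,\qquad 0<\e\le1,\qquad L/\e\in\mathbb N .
\]
A \emph{channel} is a set $D=\{X\in(\br/\ell\bz)\times\br:\ 0<X_2<H(X_1)\}$ of one of two kinds:
\begin{itemize}
\item the dilated film $D_\e$, for which $\ell=L/\e$ and $H(X_1)=h(\e X_1,X_1)$;
\item a cell $Y_x$, $x\in\Lambda$, for which $\ell=1$, $H=h(x,\cdot)$, and the variable is called $\eta$.
\end{itemize}
Each derivative of $H$ is bounded uniformly over all channels. The lower and upper walls are $\Gamma_0$ and $\Gamma_1$. On $\Gamma_1$ we put $\mathbf n=(-H',1)$, $\mathbf t=(1,H')$ and $S(u)=\mathbf t\cdot(\mathbf n\cdot\nabla)u$. We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the scalar product and norm of $L^2(D)$. On $D_\e$ we also use
\[
|F|_\e=\e^{1/2}\|F\| ,
\]
which is uniformly equivalent to the $L^2$ norm on the fixed domain used in \cite{BP}.

Let $\cO=\{(x,\eta):x\in\Lambda,\ \eta\in Y_x\}$. To a function $F(t,x,\eta)$ we associate $F_\e(t,X)=F(t,\e X_1,X)$. A function is called \emph{smooth} if it is $C^\infty$ up to the boundary and it and each of its derivatives are bounded for $t\in[0,\infty)$.

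We use triples $\bar u=(u,w)$ with $u\in\br^2$, and write $\bar u\cdot\nabla$ for $u\cdot\nabla$. A vector of $\br^2$, such as $e_1$, $e_2$ or a gradient, is identified with a triple whose last entry is zero. With $\mu=\nu+\nu_r$, let
\[
\cL_\kappa\bar u=\big(-\mu\Delta u-2\nu_r\kappa\rot w,\ -\alpha\Delta w+4\nu_r\kappa^2w-2\nu_r\kappa\rot u\big).
\]
Given $\bar f=(f,g)(t,x,\eta)$, we study the following problem.

\medskip\noindent\textbf{Problem $(P^\e)$.} Find $\bar u$, and $P$ of zero mean, such that $\bar u(0)=\bar u_0^\e$ and
\begin{gather}
\e^2\partial_t\bar u+\cL_\kappa\bar u+R(\bar u\cdot\nabla)\bar u+\e^{-1}\nabla P=\bar f_\e\quad\text{in }D_\e,\label{eq}\\
\dv u=0,\qquad \bar u=(U_0,0,W_0)\ \text{on }\Gamma_0,\qquad u\cdot\mathbf n=S(u)=w=0\ \text{on }\Gamma_1.\label{bc}
\end{gather}

For $R=\kappa=\e$ this is exactly \eqref{phys}--\eqref{physbc}, with
\[
z=\e X,\qquad \bar u=(u^\e,\omega^\e),\qquad P=\e^2p^\e,\qquad \bar f_\e=\e^2(f^\e,g^\e).
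\]
In general it corresponds to $u^\e=R\e^{-1}u$, $\omega^\e=R\kappa\e^{-2}w$ and $p^\e=R\e^{-3}P$, when the first three terms of the equation for $\omega^\e$ carry the factor $(\e/\kappa)^2$. Thus $R$ measures the Reynolds number of the gap, and $\kappa$ compares the gap with the internal length of the fluid. We take
\begin{equation}\label{param}
R=R_0+\e,\qquad \kappa=\kappa_0+\e,\qquad R_0\ge0,\qquad 0\le\kappa_0\le\kappa_*,
\end{equation}
where $\kappa_*$ is any fixed number such that
\begin{equation}\label{kappa}
4\nu_r(\nu_r-\nu)\kappa_*^2h_M^2<\alpha\mu .
\end{equation}
This is no restriction if $\nu_r\le\nu$. \emph{The problem of \cite{BP} is the case $R_0=\kappa_0=0$}, which is allowed for all values of the viscosities.

On a channel $D$ let
\[
V=V(D)=\{\Theta=(\varphi,\psi)\in H^1(D)^3:\ \dv\varphi=0,\ \Theta=0\text{ on }\Gamma_0,\ \varphi\cdot\mathbf n=\psi=0\text{ on }\Gamma_1\},
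\]
with norm $\|\nabla\Theta\|$, and let $\mathcal H$ be its closure in $L^2(D)^3$. We define
\begin{align*}
a_\kappa(\bar u,\Theta)&=\mu(\nabla u,\nabla\varphi)+\alpha(\nabla w,\nabla\psi)+4\nu_r\kappa^2(w,\psi)-2\nu_r\kappa\big[(\rot w,\varphi)+(\rot u,\psi)\big],\\
B(\bar u,\bar v,\Theta)&=((\bar u\cdot\nabla)\bar v,\Theta).
\end{align*}
If $u$ is divergence free and tangent to both walls, then
\begin{equation}\label{skew}
B(\bar u,\bar v,\Theta)=-B(\bar u,\Theta,\bar v).
\end{equation}
For $\Theta\in V$ we have $\varphi=\varphi_1\mathbf t$ on $\Gamma_1$. So, for $\bar u\in H^2$,
\begin{equation}\label{green}
a_\kappa(\bar u,\Theta)=(\cL_\kappa\bar u,\Theta)+\mu\int_0^\ell S(u)\,\varphi_1|_{\Gamma_1}\,dX_1 .
\end{equation}

\begin{lemma}\label{ineq}
There is $\e_0>0$ such that, with positive constants independent of the channel and of $\kappa\in[0,\kappa_*+\e_0]$,
\begin{gather}
\|F\|_{L^4}^2\le C\|F\|\|F\|_{H^1},\qquad \|F\|_{C^m}\le C_m\|F\|_{H^{m+2}},\label{sob}\\
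\|(\bar u\cdot\nabla)\bar v\|\le C\|\bar u\|_{H^1}\|\bar v\|_{H^2},\qquad
\|(\bar u\cdot\nabla)\bar v\|_{H^{m-1}}\le C_m\|\bar u\|_{H^m}\|\bar v\|_{H^m}\quad(m\ge2),\label{prod}\\
\|\Theta\|\le h_M\|\nabla\Theta\|,\qquad c_a\|\nabla\Theta\|^2\le a_\kappa(\Theta,\Theta)\le C_a\|\nabla\Theta\|^2\quad(\Theta\in V).\label{coer}
\end{gather}
Moreover $a_\kappa$ is symmetric on $V$.
\end{lemma}

\begin{proof}
The change of variable $y=X_2/H(X_1)$ maps $D$ onto a flat strip made of $\ell$ unit squares, and preserves Sobolev norms up to uniform constants. Applying the usual inequalities on each square and summing gives \eqref{sob} and \eqref{prod}. The first inequality in \eqref{coer} follows by integration from $\Gamma_0$, and it implies the upper bound for $a_\kappa$.

On $V$ we have $(\rot w,\varphi)=(w,\rot\varphi)$, whence the symmetry. Since $\|\rot\varphi\|\le\sqrt2\|\nabla\varphi\|$, Young's inequality gives, for $0<\theta<\mu$,
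\[
a_\kappa(\Theta,\Theta)\ge\theta\|\nabla\varphi\|^2+\alpha\|\nabla\psi\|^2-\Big(\frac{8\nu_r^2}{\mu-\theta}-4\nu_r\Big)\kappa^2\|\psi\|^2 .
\]
The bracket tends to $4\nu_r(\nu_r-\nu)/\mu$ as $\theta\to0$. By \eqref{kappa} and $\|\psi\|\le h_M\|\nabla\psi\|$, the lower bound holds if $\theta$ and $\e_0$ are small.
\end{proof}

From now on $\e\le\e_0$. We fix $\chi\in C^\infty(\br)$, equal to $1$ near $0$ and to $0$ on $[h_m/2,\infty)$, and we set
\[
\xi(t,X)=\chi(X_2)\,(U_0(t),0,W_0(t)).
\]
Let $U_0,W_0\in H^1(0,T)$, $\bar f\in C([0,T]\times\overline\cO)^3$ and $\bar u_0^\e\in\mathcal H$. Then $(P^\e)$ has a unique weak solution, with
\[
\bar u-\xi\in C([0,T];\mathcal H)\cap L^2(0,T;V)\cap H^1(0,T;V').
\]
For $R=\kappa=\e$ see \cite[Section 2]{BP}. For all $R$ and $\kappa$, the usual 2D Galerkin proof \cite[Chapter III, \S3]{Te} applies by \eqref{skew} and Lemma \ref{ineq}, and the pressure is given by de Rham's theorem. We measure the initial data by
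\[
A_\e=|\bar u_0^\e|_\e .
\]
The assumption of \cite{BP} is that $\e A_\e$ is bounded.

Regularity for the Stokes system with slip is classical \cite{SS}. We include a proof because we need constants that do not depend on $\ell$.

\begin{lemma}\label{reg}
Let $F\in H^m(D)^3$, $m\ge0$, and let $\bar v=\cS F\in V$ be defined by $a_\kappa(\bar v,\Theta)=(F,\Theta)$ for all $\Theta\in V$. Then
\[
\|\bar v\|_{H^{m+2}}\le C_m\|F\|_{H^m},
\]
uniformly in $D$ and $\kappa$. Moreover $S(v)=0$, and $\cL_\kappa\bar v+\nabla\pi=F$ for a unique $\pi\in H^{m+1}(D)$ of zero mean.
\end{lemma}

\begin{proof}
For $\bar v=(v,w)\in V$ let $\Psi=\int_0^{X_2}v_1$. Then $v=\rot\Psi$, and $\Psi$ is constant on $\Gamma_1$. A hat denotes a function written in the variables $(X_1,y)$. The map $\bar v\mapsto(\hat\Psi,\hat w)$ is an isomorphism, with uniform bounds, from $V$ onto
\[
\hat V=\{(\hat\Psi,\hat w)\in H^2\times H^1_0:\ \hat\Psi=\partial_y\hat\Psi=0\text{ for }y=0,\ \hat\Psi\text{ is constant for }y=1\}.
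\]
This space is invariant under translations in $X_1$. On it, $a_\kappa$ is a coercive form whose coefficients have uniformly bounded derivatives. Difference quotients in $X_1$ therefore give
\begin{equation}\label{tang}
\|\partial_1^j\hat\Psi\|_{H^2}+\|\partial_1^j\hat w\|_{H^1}\le C\|F\|_{H^m},\qquad 0\le j\le m+1 .
\end{equation}

By induction on $m$ we may suppose that $\|\bar v\|_{H^{m+1}}\le C\|F\|_{H^m}$. The equations then give $\Delta w=F_1$ and $\Delta^2\Psi=\rot F_2$, with $\|F_i\|_{H^m}\le C\|F\|_{H^m}$. Solving the first one for $\partial_y^2\hat w$ and using \eqref{tang}, we bound $w$ in $H^{m+2}$.

We solve the second one for $\partial_y^4\hat\Psi$. Together with \eqref{tang}, it shows that for $j\le m$ the distribution $\phi=\partial_1^j\partial_y^3\hat\Psi$ and its two first derivatives are sums of $L^2$ functions and of first derivatives of $L^2$ functions, all of norm at most $C\|F\|_{H^m}$. On a square, a distribution $\phi\in H^{-1}$ with $\nabla\phi\in H^{-1}$ lies in $L^2$, and $\|\phi\|_{L^2}\le C(\|\phi\|_{H^{-1}}+\|\nabla\phi\|_{H^{-1}})$ (Ne\v cas' inequality, \cite[Chapter IV]{BF}). Summing over the squares gives $\|\phi\|\le C\|F\|_{H^m}$. The other derivatives of $\hat\Psi$ of order at most $m+3$ are now bounded by the equation, by induction on the number of derivatives in $y$.

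De Rham's theorem provides $\pi$. By \eqref{green}, $\int S(v)\varphi_1\,dX_1=0$ for all $\Theta\in V$. The choice $\varphi=\rot[\beta(X_1)(1-\chi)(X_2-H)]$ gives $\varphi_1=\beta$ on $\Gamma_1$, for any smooth $\beta$. Hence $S(v)=0$.
\end{proof}

\begin{remark}\label{joint}
Suppose that $F(t,x,\eta)$, written in the variables $(\eta_1,y)$, is a smooth function of $(t,x)$ with values in $L^2$, and is bounded in each $H^m(Y_x)$ uniformly in $(t,x)$. Then $F$ is smooth. Indeed $H^m(\mathcal U;L^2(\mathcal U'))\cap L^2(\mathcal U;H^m(\mathcal U'))=H^m(\mathcal U\times\mathcal U')$ for $\mathcal U=(t,t+1)\times\Lambda$ and $\mathcal U'=\mathbb T\times(0,1)$.
\end{remark}

We now introduce the limit problem. For given $(t,x)$ and $G\in\br$, the cell problem is to find $\bar v_G\in\xi(t)+V(Y_x)$ such that
\begin{equation}\label{cellpb}
a_{\kappa_0}(\bar v_G,\Theta)+R_0B(\bar v_G,\bar v_G,\Theta)=(\bar f(t,x,\cdot)-Ge_1,\Theta)\qquad\forall\,\Theta\in V(Y_x).
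\end{equation}
Its flux is $q(t,x,G)=\int_{Y_x}\bar v_G\cdot e_1\,d\eta$. The Reynolds equation for $p^0(t,x)$ is
\begin{equation}\label{rey}
\frac{d}{dx}\,q\big(t,x,\partial_xp^0\big)=0\quad\text{in }\Lambda,\qquad\int_\Lambda|Y_x|\,p^0\,dx=0 .
\end{equation}

\begin{proposition}\label{cell}
There are $c_*,K>0$, depending only on $h,\nu,\nu_r,\alpha,\kappa_*$, with the following property. Assume that
\begin{equation}\label{hyp}
U_0,W_0,\bar f\ \text{are smooth},\qquad \sup\big(|U_0|+|W_0|+|\bar f|\big)\le M,\qquad R_0M\le c_*
\end{equation}
for some $M>0$. Then \eqref{cellpb} has a unique solution for $|G|\le KM$, and \eqref{rey} has a unique solution such that $|\partial_xp^0|\le KM$. The functions $p^0$ and $\bar v^0=(v^0,w^0):=\bar v_{\partial_xp^0}$ are smooth, and
\begin{gather}
R_0h_M\|\bar v^0\|_\infty\le c_a/4,\label{small}\\
\cL_{\kappa_0}\bar v^0+R_0(\bar v^0\cdot\nabla_\eta)\bar v^0+\nabla_\eta\pi^0+\partial_xp^0e_1=\bar f,\qquad S(v^0)=0,\label{zero}
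\end{gather}
with $\pi^0$ smooth and of zero mean on each cell. For fixed data and $M$, all the bounds are uniform in $R_0$ and $\kappa_0$.
\end{proposition}

\begin{proof}
Since $\xi$ vanishes near $\Gamma_1$, a fixed point in $H^2(Y_x)^3$ of
\[
\bar v\longmapsto \xi+\cS(\bar f-\cL_{\kappa_0}\xi-Ge_1)-R_0\,\cS\big((\bar v\cdot\nabla)\bar v\big)
\]
solves \eqref{cellpb}. By Lemma \ref{reg} and \eqref{prod} there is $C_1$ such that the constant part of this map has norm at most $C_1(M+|G|)$, and $\|\cS((\bar u\cdot\nabla)\bar v)\|_{H^2}\le C_1\|\bar u\|_{H^2}\|\bar v\|_{H^2}$. In the ball of radius $2C_1(M+|G|)$ we have $\|\bar v\|_\infty\le C_2(M+|G|)$ for some $C_2$. Suppose that
\begin{equation}\label{two}
8C_1^2R_0(M+|G|)\le1,\qquad 4h_MC_2R_0(M+|G|)\le c_a .
\end{equation}
By the first condition the map is a contraction of this ball. Let $\bar v_G$ be its fixed point. By the second condition and \eqref{skew}, the form
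\[
b_G(\Theta,\Theta')=a_{\kappa_0}(\Theta,\Theta')+R_0B(\bar v_G,\Theta,\Theta')+R_0B(\Theta,\bar v_G,\Theta')
\]
is coercive on $V(Y_x)$ with constant $3c_a/4$, and has norm at most $C_a+c_a/2$. The difference $\Theta$ between $\bar v_G$ and any other solution satisfies $b_G(\Theta,\Theta)=0$, so the solution is unique.

Transported to the fixed space $\hat V$, equation \eqref{cellpb} depends smoothly on $(t,x,G)$, and its linearization is $b_G$. By the implicit function theorem, $\bar v_G-\xi$ is a smooth function of $(t,x,G)$ with values in $\hat V$. Moreover $\partial_G\bar v_G=-\bar z$, where $\bar z\in V(Y_x)$ solves
\begin{equation}\label{z}
b_G(\bar z,\Theta)=(e_1,\Theta)\qquad\forall\,\Theta\in V(Y_x).
\end{equation}
The norm of $\Theta\mapsto(e_1,\Theta)$ on $V(Y_x)$ is bounded above by \eqref{coer}. It is bounded below by testing with $\chi_1(\eta_2)e_1$, where $\chi_1\in C_c^\infty(0,h_m)$ has integral $1$. Consequently
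\begin{equation}\label{k}
0<k_m\le k:=-\partial_Gq=(e_1,\bar z)=b_G(\bar z,\bar z)\le k_M,
\end{equation}
where $k_m$ and $k_M$ depend only on $h,\nu,\nu_r,\alpha,\kappa_*$.

We now set $K=3h_MC_2/k_m$, and then choose $c_*$ so that \eqref{two} holds for $|G|\le KM$. Let $Q_0=h_MC_2M$. We have $|q(t,x,0)|\le Q_0$, hence $q(t,x,KM)\le-2Q_0$ and $q(t,x,-KM)\ge2Q_0$. For $|Q|<2Q_0$ the equation $q(t,x,G)=Q$ thus has a unique root $G=\mathcal G(t,x,Q)$. It is smooth and satisfies
\[
\partial_Q\mathcal G\le-1/k_M,\qquad \mathcal G(t,x,Q_0)\le0\le\mathcal G(t,x,-Q_0).
\]
So $\int_\Lambda\mathcal G(t,x,Q)\,dx=0$ for a unique $Q=Q^0(t)\in[-Q_0,Q_0]$, which is smooth in $t$. The normalized primitive $p^0$ of $\mathcal G(t,x,Q^0(t))$ is periodic and solves \eqref{rey}. By \eqref{k} the derivatives of two solutions are ordered. Both have zero integral, so they coincide.

Finally, \eqref{small} follows from \eqref{two}. Starting from the $H^2$ bound, \eqref{prod} and Lemma \ref{reg} bound $\bar v^0$ in every $H^m(Y_x)$ and give \eqref{zero}. By Remark \ref{joint}, $\bar v^0$ is smooth. Then so are $\nabla_\eta\pi^0$ and $\pi^0$.
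\end{proof}

\begin{remark}\label{lin}
If $R_0=0$ there is no smallness condition. We have $q=q(t,x,0)-k(x)G$, and $(\bar v^0,p^0)(t)$ is a linear function of the data at time $t$, with
\begin{equation}\label{linb}
\sup_x\big(\|\bar v^0(t,x,\cdot)\|_{H^2(Y_x)}+|p^0|+|\partial_xp^0|\big)\le C\big(|U_0(t)|+|W_0(t)|+\sup|\bar f(t)|\big).
\end{equation}
By density, the solution and this bound extend to continuous data. The trace inequality on vertical segments gives
\begin{equation}\label{trace}
|F_\e|_\e^2=\int_\Lambda\int_0^{h(x,x/\e)}|F(x,x/\e,\eta_2)|^2\,d\eta_2\,dx\le C\sup_x\|F(x,\cdot)\|_{H^1(Y_x)}^2 ,
\end{equation}
so $(\nabla_\eta\bar v^0)_\e$ is still well defined. If also $\kappa_0=0$, the change of variable $y_2=\eta_2/h$ turns \eqref{cellpb} and \eqref{rey} into the auxiliary problems and the Reynolds equation of \cite[Section 5]{BP}. The unknown there is $\bar v^0$ minus the lifting of the wall data.
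\end{remark}

\section{A priori uniform estimates of the error}\label{s3}

In this section $D=D_\e$. We use the fast time $s=t/\e^2$, and we write $F'$ and $F^{(j)}$ for derivatives in $s$.

\begin{definition}\label{comp}
A \emph{comparison flow} is a pair $(\bar u_*,P_*)$ such that $\bar u_*-\xi$ and $P_*$ are smooth, $\bar u_*$ satisfies \eqref{bc}, and $Rh_M\|\bar u_*\|_\infty\le c_a/2$. Its \emph{residual} is
\[
r=\bar f_\e-\bar u_*'-\cL_\kappa\bar u_*-R(\bar u_*\cdot\nabla)\bar u_*-\e^{-1}\nabla P_* .
\]
\end{definition}

Let $E=\bar u-\bar u_*$, and let $\Pi$ be $P-P_*$ minus its mean over $D_\e$. Then
\begin{equation}\label{err}
E'+\cL_\kappa E+R\big[(E\cdot\nabla)E+(\bar u_*\cdot\nabla)E+(E\cdot\nabla)\bar u_*\big]+\e^{-1}\nabla\Pi=r .
\end{equation}
Since $S(u_*)=0$, formula \eqref{green} gives the weak form
\begin{equation}\label{errw}
\langle E',\Theta\rangle+a_\kappa(E,\Theta)+RB(\bar u,E,\Theta)+RB(E,\bar u_*,\Theta)=(r,\Theta)\qquad\forall\,\Theta\in V .
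\end{equation}

\begin{proposition}\label{energy}
Let $\lambda=c_a/(4h_M^2)$. With $C$ depending only on $c_a$, $C_a$ and $h_M$,
\begin{gather}
-C\big(\|\nabla E\|^2+\|r\|^2\big)\le(\|E\|^2)'\le-\frac{c_a}2\|\nabla E\|^2+C\|r\|^2,\label{en1}\\
\|E(s)\|^2\le \exp(-2\lambda s)\|E(0)\|^2+C\int_0^s\exp(-2\lambda(s-\sigma))\|r(\sigma)\|^2\,d\sigma.\label{en2}
\end{gather}
\end{proposition}

\begin{proof}
By \eqref{skew}, every $\Theta\in V$ satisfies $B(\bar u,\Theta,\Theta)=0$ and
\begin{equation}\label{absorb}
R|B(\Theta,\bar u_*,\Theta)|\le R\|\bar u_*\|_\infty\|\Theta\|\|\nabla\Theta\|\le\frac{c_a}2\|\nabla\Theta\|^2 .
\end{equation}
Taking $\Theta=E$ in \eqref{errw} gives \eqref{en1}. Then \eqref{en2} follows from \eqref{coer} and Gr\"onwall's lemma.
\end{proof}

Once the error is small in $L^2$, so are all its derivatives.

\begin{proposition}\label{smoothing}
Let $T=\infty$, $0<\rho\le\e$ and $s_0\ge0$. Assume that $R$, $\bar u_*$ and each derivative of $\bar u_*$ in $(s,X)$ are bounded independently of $\e$. Assume also that, for $s\ge s_0$ and all $j,m$,
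\[
\|E(s)\|\le C\rho,\qquad \|r^{(j)}(s)\|_{H^m}\le C_{j,m}\rho .
\]
Then, for small $\e$, all $j,m$ and all $s\ge s_0+1$,
\[
\|E^{(j)}(s)\|_{H^m}+\e^{-1}\|\nabla\Pi(s)\|_{H^m}\le C'_{j,m}\rho ,
\]
with constants independent of $\e$, $\rho$, $s_0$ and the initial data.
\end{proposition}

\begin{proof}
We say that $F=O(\rho)$ in $L^p(\mathcal X)$ if for each $\theta\in(0,1)$ we have $\|F\|_{L^p(J;\mathcal X)}\le C_\theta\rho$ on all unit intervals $J\subset[s_0+\theta,\infty)$.

\emph{Step 1: time derivatives.} We prove by induction on $j$ that
\begin{equation}\label{ind}
E^{(i)}=O(\rho)\ \text{in }L^\infty(L^2)\text{ and in }L^2(V),\qquad 0\le i\le j .
\end{equation}
For $j=0$ this follows from \eqref{en1}. Assume \eqref{ind}. By \eqref{sob}, $E^{(i)}=O(\rho)$ in $L^4(L^4)$ for $i\le j$. By \eqref{skew}, all the trilinear terms below obey
\begin{equation}\label{dual}
\|B(\bar a,\bar b,\cdot)\|_{V'}\le\big\||\bar a|\,|\bar b|\big\| .
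\end{equation}
We may therefore differentiate \eqref{errw} $j$ times, and we find $E^{(j+1)}=O(\rho)$ in $L^2(V')$.

For $0<\delta<1$ put $F^+(s)=F(s+\delta)$ and $Z=\delta^{-1}\big((E^{(j)})^+-E^{(j)}\big)$. As $Z$ is a time average of $E^{(j+1)}$, we have $Z=O(\rho)$ in $L^2(V')$, uniformly in $\delta$. Leibniz' rule gives
\[
\langle Z',\Theta\rangle+a_\kappa(Z,\Theta)+RB(\bar u^+,Z,\Theta)+RB(Z,\bar u_*+E,\Theta)=\langle\Xi,\Theta\rangle .
\]
Here $\Xi$ is the sum of the difference quotient of $r^{(j)}$ and of finitely many multiples of terms $RB(\bar a,\bar b,\cdot)$. Up to a time shift or a time average, each of $\bar a,\bar b$ is either some $E^{(i)}$ with $i\le j$, or a time derivative of $\bar u_*$. At least one of them is of the first kind. By \eqref{dual}, $\Xi=O(\rho)$ in $L^2(V')$, uniformly in $\delta$.

Take $\Theta=Z$. Using \eqref{absorb} and $|B(Z,E,Z)|\le C\|\nabla E\|\|Z\|\|\nabla Z\|$, we get
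\[
(\|Z\|^2)'+\frac{c_a}2\|\nabla Z\|^2\le C\|\nabla E\|^2\|Z\|^2+C\|\Xi\|_{V'}^2 .
\]
Let $J=[\sigma,\sigma+1]$ with $\sigma\ge s_0+\theta$. Let $\beta(s)$ increase linearly from $0$ at $\sigma-\theta/2$ to $1$ at $\sigma$, and equal $1$ on $J$. Since $\|Z\|^2\le\|Z\|_{V'}\|\nabla Z\|$, we obtain on $[\sigma-\theta/2,\sigma+1]$
\[
(\beta^2\|Z\|^2)'+\frac{c_a}4\beta^2\|\nabla Z\|^2\le C\|\nabla E\|^2\beta^2\|Z\|^2+C\|\Xi\|_{V'}^2+C\theta^{-2}\|Z\|_{V'}^2 .
\]
Gr\"onwall's lemma shows that $Z=O(\rho)$ in $L^\infty(L^2)$ and in $L^2(V)$. Letting $\delta\to0$ gives \eqref{ind} for $j+1$. As $H^1(J;V)\subset C(J;V)$, we conclude that $\|E^{(j)}(s)\|_{H^1}\le C_j\rho$ for all $j$ and all $s\ge s_0+1$.

\emph{Step 2: space derivatives.} Fix $s\ge s_0+1$. Then $Z=E^{(j)}(s)$ solves
\begin{equation}\label{ell}
a_\kappa(Z,\Theta)+RB(E,Z,\Theta)=(F_j,\Theta)\qquad\forall\,\Theta\in V,
\end{equation}
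where
\[
F_j=r^{(j)}-E^{(j+1)}-R\big[(\bar u_*\cdot\nabla)E+(E\cdot\nabla)\bar u_*\big]^{(j)}-R\sum_{i=1}^j\binom ji(E^{(i)}\cdot\nabla)E^{(j-i)} .
\]
Suppose that $\|E^{(i)}\|_{H^2}\le C\rho$ for $i<j$, an empty assumption if $j=0$. Then $\|F_j\|\le C\rho$ by \eqref{prod}. Since $\|E\|_{H^1}\le C\e$, the map $Z\mapsto\cS(F_j-R(E\cdot\nabla)Z)$ is a contraction of $V\cap H^2$, of ratio at most $1/2$, when $\e$ is small. Its fixed point solves \eqref{ell}, which by \eqref{skew} has only one solution in $V$. Hence $\|E^{(j)}\|_{H^2}\le C_j\rho$, and this holds for every $j$ by induction.

If all the $E^{(j)}$ are of size $\rho$ in $H^m$, $m\ge2$, then $F_j-R(E\cdot\nabla)E^{(j)}$ is of size $\rho$ in $H^{m-1}$ by \eqref{prod}. Lemma \ref{reg} then gives the bound in $H^{m+1}$. The estimate of $\nabla\Pi$ is read from \eqref{err}.
\end{proof}

The last estimate of this section requires no time derivative of the residual.

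\begin{proposition}\label{rough}
Let $R=\e$ and $\e(\|\bar u_*\|_\infty+\|\nabla\bar u_*\|_\infty)\le1$. Assume that, on some interval $J=[\sigma-2,\sigma]$,
\[
\sup_J|E|_\e^2+\int_J|r|_\e^2\,ds\le\delta^2\le1 .
\]
Then, with $C$ independent of $\e$, $\delta$, $\sigma$ and the comparison flow,
\[
\sup_{[\sigma-1,\sigma]}|\nabla E|_\e^2+\int_{\sigma-1}^\sigma|\Pi|_\e^2\,ds\le C\delta^2 .
\]
\end{proposition}

\begin{proof}
Put $\rho^2=\delta^2/\e\le1/\e$. By \eqref{en1}, $\int_J\|\nabla E\|^2ds\le C\rho^2$. Let $\cA$ be the self-adjoint operator in $\mathcal H$ associated with $a_\kappa$. Lemma \ref{reg} and \eqref{sob} give
\[
\|E\|_{H^2}\le C\|\cA E\|,\qquad \|(E\cdot\nabla)E\|\le C\|E\|^{1/2}\|\nabla E\|\,\|\cA E\|^{1/2}.
\]
We test \eqref{errw} with $\cA E$. As usual, this is done on Galerkin approximations built on the eigenfunctions of $\cA$, and the bounds pass to $E$ by uniqueness. For $\phi=a_\kappa(E,E)$, Young's inequality yields
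\[
\phi'+\|\cA E\|^2\le C\|r\|^2+C\big(1+\e^4\|E\|^2\|\nabla E\|^2\big)\phi .
\]
The integral of the bracket over $J$ is at most $2+C\e^4\rho^4\le C$. We multiply by $s-\sigma+2$ and apply Gr\"onwall's lemma, which gives
\[
\sup_{[\sigma-1,\sigma]}\|\nabla E\|^2+\int_{\sigma-1}^\sigma\|E\|_{H^2}^2\,ds\le C\rho^2 .
\]
On this interval $\e\|(E\cdot\nabla)E\|\le C\e\rho\|E\|_{H^2}\le C\|E\|_{H^2}$. So \eqref{errw} bounds $E'$ by $C\rho$ in $L^2(\sigma-1,\sigma;L^2)$, and \eqref{err} gives the same bound for $\e^{-1}\nabla\Pi$. Finally $\|\Pi\|\le C\e^{-1}\|\nabla\Pi\|$, by the Poincar\'e--Wirtinger inequality on the flat strip of length $L/\e$.
\end{proof}

\section{Two-scale expansion}\label{s4}

We assume \eqref{hyp}. We look for smooth profiles $\bar v^j=(v^j,w^j)(t,x,\eta)$, $\pi^j(t,x,\eta)$ and $p^j(t,x)$, $j\ge1$, such that $\bar v^j(t,x,\cdot)\in V(Y_x)$ and
\begin{equation}\label{norm}
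\int_{Y_x}v_1^j\,d\eta=Q^j(t)\ \text{does not depend on }x,\qquad\int_{Y_x}\pi^j\,d\eta=0,\qquad\int_\Lambda|Y_x|\,p^j\,dx=0 .
\end{equation}
These relations hold for $j=0$ by Proposition \ref{cell}. Let $\Psi^j=\int_0^{\eta_2}v_1^j$ and
\begin{equation}\label{ansatz}
\bar u^{[N]}=\sum_{j=0}^N\e^j\big(\bar v^j-\e\,\partial_x\Psi^je_2\big),\qquad P^{[N]}=\sum_{j=0}^N\e^j\big(p^j+\e\pi^j\big).
\end{equation}
We have $(v^j-\e\partial_x\Psi^je_2)_\e=\rot(\Psi^j_\e)$. By \eqref{norm}, $\Psi^j_\e$ equals $0$ on $\Gamma_0$ and $Q^j(t)$ on $\Gamma_1$. Therefore $\bar u^{[N]}_\e$ satisfies exactly all the conditions \eqref{bc}, except $S(u)=0$.

To correct this last condition we define, on any channel and for a function $\gamma(X_1)$,
\[
\cK\gamma=\rot\Big[\frac{\gamma(X_1)}{2|\mathbf n|^4}\,\big(1-\chi(X_2)\big)\big(X_2-H(X_1)\big)^2\Big].
\]
This field is divergence free and vanishes on both walls. On $\Gamma_1$ the Hessian of the bracket is $\gamma|\mathbf n|^{-4}\,\mathbf n\otimes\mathbf n$, so that $S(\cK\gamma)=\gamma$.

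We shall also use that, for smooth $F$ and every $i$, uniformly in $t$,
\begin{equation}\label{mean}
\e\int_{D_\e}F_\e\,dX=\int_\cO F\,dx\,d\eta+O(\e^i).
\end{equation}
Indeed, the left side is $\int_\Lambda\phi(t,x,x/\e)\,dx$, where $\phi=\int_0^hF\,d\eta_2$ is smooth on $\Lambda\times\mathbb T$. We expand $\phi$ in a Fourier series in $\eta_1$ and integrate the nonzero modes by parts in $x$. There is no boundary term, because $L/\e\in\mathbb N$.

\begin{proposition}\label{approx}
There are smooth profiles, independent of $\e$ and satisfying \eqref{norm}, with the following property. For every $N\ge0$ and small $\e$ there is a comparison flow $(\bar u_*,P_*)$, with $P_*=P^{[N]}_\e$, such that $\bar u_*-\bar u^{[N]}_\e$, the residual $r$, and each of their derivatives in $(t,X)$ are $O(\e^{N+1})$ uniformly on $[0,\infty)\times D_\e$. The mean of $P_*$ is $O(\e^i)$ for every $i$. The bounds are uniform in $R_0$ and $\kappa_0$.
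\end{proposition}

\begin{proof}
We substitute \eqref{ansatz} in the left side of \eqref{eq} and subtract $\bar f$. In doing so we use \eqref{param} and replace $\partial_{X_1}$ by $\partial_{\eta_1}+\e\partial_x$. Let $\mathcal E^N(t,x,\eta)$ be the result. In the same way, with $H'$ replaced by $\partial_{\eta_1}h+\e\partial_xh$, the expression $S(u)$ gives a function $\Sigma^N(t,x,\eta_1)$. The pressure contributes
\[
\sum_{j=0}^N\e^j\big(\partial_xp^je_1+\nabla_\eta\pi^j+\e\,\partial_x\pi^je_1\big),
\]
so $\mathcal E^N$ and $\Sigma^N$ are polynomials in $\e$ with smooth coefficients. We choose the profiles so that both are divisible by $\e^{N+1}$. For $N=0$ this is \eqref{zero}.

Let $N\ge1$, and suppose that $\mathcal E^{N-1}=\e^NF+O(\e^{N+1})$ and $\Sigma^{N-1}=\e^N\gamma+O(\e^{N+1})$. Put
\[
\mathcal M\bar v=\cL_{\kappa_0}\bar v+R_0(\bar v^0\cdot\nabla_\eta)\bar v+R_0(\bar v\cdot\nabla_\eta)\bar v^0 .
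\]
The profiles of index $N$ do not change the coefficients of order less than $N$. They cancel those of order $N$ if, in each cell,
\begin{equation}\label{corr}
\mathcal M\bar v^N+\nabla_\eta\pi^N+\partial_xp^Ne_1=-F,\qquad S(v^N)=-\gamma .
\end{equation}
Let $b$, $\bar z$ and $k$ be the form $b_G$, the solution of \eqref{z} and the coefficient \eqref{k}, all for $G=\partial_xp^0(t,x)$. Let $\bar y\in V(Y_x)$ solve
\[
b(\bar y,\Theta)=(\mathcal M\cK\gamma-F,\Theta)\qquad\forall\,\Theta\in V(Y_x).
\]
On $\hat V$ the form $b$ is uniformly coercive and smooth in $(t,x)$. Hence $\bar y$ and $\bar z$ are smooth in $(t,x)$ with values in $\hat V$. Moving the first order terms to the right side and applying Lemma \ref{reg} repeatedly, we bound them in every $H^m(Y_x)$. By Remark \ref{joint} they are smooth. We set
\[
q_N=\int_{Y_x}(\bar y-\cK\gamma)\cdot e_1\,d\eta,\qquad
Q^N=\frac{\int_\Lambda q_Nk^{-1}dx}{\int_\Lambda k^{-1}dx},\qquad
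G^N=\frac{q_N-Q^N}{k}.
\]
Then $\int_\Lambda G^Ndx=0$. Let $p^N$ be the normalized primitive of $G^N$, and let
\[
\bar v^N=\bar y-\cK\gamma-G^N\bar z .
\]
Its flux is $q_N-kG^N=Q^N(t)$. By Lemma \ref{reg} it satisfies \eqref{corr}, with a smooth $\pi^N$ of zero mean. This completes the induction.

On $D_\e$ we now take $\bar u_*=\bar u^{[N]}_\e-\cK(\Sigma^N_\e)$, which satisfies all of \eqref{bc}. The added term and its derivatives are $O(\e^{N+1})$. The same is true of $\mathcal E^N_\e$, and hence of $r$. By \eqref{small}, $Rh_M\|\bar u_*\|_\infty\le c_a/4+O(\e)$, so we have a comparison flow when $\e$ is small. The mean of $P_*$ is estimated by \eqref{norm} and \eqref{mean}.
\end{proof}

Ordering \eqref{ansatz} by powers of $\e$, we obtain the terms of the expansion:
\begin{equation}\label{terms}
\bar u^0=\bar v^0,\quad P^0=p^0,\qquad \bar u^j=\bar v^j-\partial_x\Psi^{j-1}e_2,\quad P^j=p^j+\pi^{j-1}\quad(j\ge1).
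\end{equation}

\section{Convergence to the limit problem}\label{s5}

We can now prove the main result.

\begin{theorem}\label{main}
Assume \eqref{param}, \eqref{kappa} and \eqref{hyp}, and let $N,m\ge0$. There are $C,\e_1>0$, independent of $R_0$, $\kappa_0$ and the initial data, such that the following holds for $\e\le\e_1$ and every $\bar u_0^\e\in\mathcal H$. The solution of $(P^\e)$ satisfies
\begin{equation}\label{m1}
\Big\|\bar u(t)-\sum_{j=0}^N\e^j\bar u^j_\e(t)\Big\|_{C^m(\overline D_\e)}+\Big\|P(t)-\sum_{j=0}^N\e^jP^j_\e(t)\Big\|_{C^m(\overline D_\e)}\le C\e^{N+1}
\end{equation}
for all
\[
t\ge t_\e:=\e^2\Big(1+\frac1\lambda\log\frac{1+A_\e}{\e^{N+2}}\Big).
\]
Moreover $E_N=\bar u-\sum_{j\le N}\e^j\bar u^j_\e$ satisfies, for all $t\ge0$,
\begin{equation}\label{m2}
\begin{aligned}
|E_N(t)|_\e&\le C(1+A_\e)\exp(-\lambda t/\e^2)+C\e^{N+1},\\
\int_0^t|\nabla E_N|_\e^2\,dt'&\le C\e^2(1+A_\e)^2+Ct\,\e^{2N+2}.
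\end{aligned}
\end{equation}
\end{theorem}

\begin{proof}
We use the comparison flow of order $N+1$ given by Proposition \ref{approx}. It differs from the sums in \eqref{m1} by $O(\e^{N+1})$ in every $C^m$ norm. Let $\rho=\e^{N+3/2}$. The area of $D_\e$ is $O(1/\e)$, so $\|r^{(j)}\|_{H^i}\le C_{j,i}\rho$ for all $i,j$. Also $|E(0)|_\e\le A_\e+C$. Thus \eqref{m2} follows from \eqref{en2} and from the integral of \eqref{en1}, since $dt=\e^2ds$.

Let $s_0=\e^{-2}t_\e-1$. By \eqref{en2}, $\|E(s)\|\le C\rho$ for $s\ge s_0$. Proposition \ref{smoothing} and \eqref{sob} give
\[
\|E\|_{C^m}\le C\rho,\qquad\|\nabla\Pi\|_{C^m}\le C\e\rho\qquad\text{for }t\ge t_\e .
\]
Any two points of $D_\e$ are joined in $D_\e$ by a path of length at most $L/\e+2h_M$, and $\Pi$ has zero mean. Hence $\|\Pi\|_{C^m}\le C\rho$. Since $P$ has zero mean and the mean of $P_*$ is $O(\rho)$, we obtain \eqref{m1}.
\end{proof}

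For $R_0=\kappa_0=0$ and $N=m=0$ this is \eqref{first}, with no restriction on the size of the data. We next return to the regularity assumed in \cite{BP}.

\begin{theorem}\label{strong}
Let $R_0=0$, $\kappa_0\in[0,\kappa_*]$, $T<\infty$, $U_0,W_0\in H^1(0,T)$ and $\bar f\in C([0,T]\times\overline\cO)^3$. Let $(\bar v^0,p^0)$ be as in Remark \ref{lin}, and set
\[
d_\e(t)=|\bar u(t)-\bar v^0_\e(t)|_\e^2+|\nabla\bar u(t)-(\nabla_\eta\bar v^0)_\e(t)|_\e^2 .
\]
\begin{enumerate}
\item[(i)] If $\e^2\log(1+A_\e)\to0$, then for every $t_0\in(0,T)$
\[
\sup_{t_0\le t\le T}d_\e(t)+\int_{t_0}^T|P-p^0_\e|_\e^2\,dt\longrightarrow0 .
\]
\item[(ii)] We have $\int_0^Td_\e\,dt\to0$ if and only if $\e A_\e\to0$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\delta>0$ be small. We choose smooth data such that
\[
\|U_0-U_0^\delta\|_{H^1(0,T)}+\|W_0-W_0^\delta\|_{H^1(0,T)}+\sup_{[0,T]\times\cO}|\bar f-\bar f^\delta|\le\delta .
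\]
Let $\xi^\delta$ be their lifting and $(\bar u_*^\delta,P_*)$ their comparison flow of order $0$. Put $\bar u_*=\bar u_*^\delta+\xi-\xi^\delta$. In the rest of the proof $C$ does not depend on $\delta$, and $\e$ is small in terms of $\delta$.

The field $\bar u_*$ and its gradient are bounded independently of $\e$, and $R=\e$. So $(\bar u_*,P_*)$ is a comparison flow for the original data, and it satisfies the first assumption of Proposition \ref{rough}. The difference $\xi-\xi^\delta$ and its space derivatives are $O(\delta)$. Hence
\begin{equation}\label{r}
|r(t)|_\e\le C\delta+C\e^2\phi(t),\qquad \phi=|\partial_t(U_0-U_0^\delta)|+|\partial_t(W_0-W_0^\delta)| ,
\end{equation}
and $\int_0^{T/\e^2}\e^4\phi^2\,ds\le\e^2\delta^2$. By \eqref{linb} and \eqref{trace}, uniformly on $[0,T]$,
\begin{equation}\label{close}
|\bar u_*-\bar v^0_\e|_\e+|\nabla\bar u_*-(\nabla_\eta\bar v^0)_\e|_\e+|P_*-p^0_\e|_\e\le C\delta .
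\end{equation}
Note also that $|E(0)|_\e-A_\e$ stays bounded as $\e\to0$.

(i) The assumption gives $(1+A_\e)\exp(-\lambda t_0/(2\e^2))\to0$. By \eqref{en2} and \eqref{r}, $|E|_\e\le C\delta$ for $t\in[t_0/2,T]$. So Proposition \ref{rough} applies, with $C\delta$ in place of $\delta$, for each $\sigma\in[t_0/\e^2,T/\e^2]$. We cover this range by at most $1+T/\e^2$ unit intervals and sum. This gives
\[
\sup_{[t_0,T]}|\nabla E|_\e^2+\int_{t_0}^T|\Pi|_\e^2\,dt\le C\delta^2 .
\]
The mean of $P_*$ tends to zero. By \eqref{close}, the upper limit of the quantity in (i) is at most $C\delta^2$, and $\delta$ is arbitrary.

(ii) By \eqref{r}, $\int_0^T|r|_\e^2dt\le C\delta^2$. Integrating the two inequalities in \eqref{en1}, we find for every $t\le T$
\[
\int_0^T|\nabla E|_\e^2\,dt'\le C\e^2|E(0)|_\e^2+C\delta^2,\qquad
\e^2|E(0)|_\e^2\le\e^2|E(t)|_\e^2+C\int_0^T|\nabla E|_\e^2\,dt'+C\delta^2 .
\]
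We average the second one over $t\in(0,T)$ and use \eqref{coer} and \eqref{close}. Letting $\e\to0$ and then $\delta\to0$, we obtain
\[
C^{-1}\limsup_{\e\to0}\e^2A_\e^2\le\limsup_{\e\to0}\int_0^Td_\e\,dt\le C\limsup_{\e\to0}\e^2A_\e^2 .\qedhere
\]
\end{proof}

The test functions which define two-scale convergence in \cite{BP} have compact support in time. Therefore (i) contains the convergence theorem of that paper, for a much larger class of initial data. By (ii), the interval $[t_0,T]$ cannot be replaced by $[0,T]$ under the assumptions made there.

We finally show that the rate $\e$ is optimal. The reason is that a Stokes flow in a rough cell is never a Navier--Stokes flow.

\begin{lemma}\label{rigid}
Let $h(x,\cdot)$ be nonconstant. Let $v\not\equiv0$ be a smooth divergence free field on $\overline Y_x$, tangent to $\Gamma_1$ and equal to a constant multiple of $e_1$ on $\Gamma_0$. If $\zeta=\rot v$ is harmonic, then $\partial_1\zeta\not\equiv0$ and $v\cdot\nabla\zeta\not\equiv0$.
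\end{lemma}

\begin{proof}
Write $v=\rot\Psi$. Then $\zeta=-\Delta\Psi$, so $\Psi$ is biharmonic and hence analytic. Suppose that $\partial_1\zeta\equiv0$. Then $\Delta v_2=\partial_1\zeta=0$. On $\Gamma_0$ we have $v_2=0$ and $\partial_2v_2=-\partial_1v_1=0$. By uniqueness in the Cauchy problem for harmonic functions, $v_2\equiv0$. So $\Psi$ is a polynomial in $\eta_2$ for $\eta_2<h_m$, and by analyticity in all of $Y_x$. It is constant on $\Gamma_1$, where $\eta_2$ runs over an interval of positive length. Thus $\Psi$ is constant and $v\equiv0$, a contradiction.

Suppose now that $v\cdot\nabla\zeta\equiv0$. As $\zeta$ is not constant, there is a point where $\zeta\ne0$ and $\nabla\zeta\ne0$. Near it $\Psi=F(\zeta)$ for a smooth $F$, and $-\zeta=F''(\zeta)|\nabla\zeta|^2$. So $\log|\nabla\zeta|$ is locally a smooth function of $\zeta$. Both are harmonic, hence this function is affine: $|\nabla\zeta|=c\exp(b\zeta)$ with $c>0$ and $b\in\br$.

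Let $\Phi$ be a local holomorphic function of $\eta_1+i\eta_2$ with real part $\zeta$. Then $\Phi'\exp(-b\Phi)$ has modulus $c$, so it is constant. If $b=0$, then $\zeta$ is affine. If $b\ne0$, then $\exp(-b\Phi)$ is affine and nonconstant, so $\exp(-2b\zeta)=c'|\eta-\eta^0|^2$ for some $c'>0$ and $\eta^0\in\br^2$. By analyticity, the identity obtained holds in the whole strip $\{\eta_1\in\br,\ 0<\eta_2<h(x,\eta_1)\}$. Periodicity in $\eta_1$ excludes the second case. In the first it gives $\partial_1\zeta\equiv0$, which we have excluded.
\end{proof}

\begin{theorem}\label{sharp}
Let $R_0=\kappa_0=0$, and let $h$ be any profile with $\partial h/\partial\eta_1\not\equiv0$. Let $\bar f=0$ and $W_0=0$, let $U_0$ be smooth, and assume that $\e^2\log(1+A_\e)\to0$. At every $t>0$ such that $U_0(t)\ne0$, each of
\[
\e^{-1}|u(t)-v^0_\e(t)|_\e,\qquad\e^{-1}|w(t)-w^0_\e(t)|_\e,\qquad\e^{-1}|P(t)-p^0_\e(t)|_\e
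\]
has a finite and strictly positive limit as $\e\to0$.
\end{theorem}

\begin{proof}
We apply Theorem \ref{main} with $N=1$, noting that $t_\e\to0$. By \eqref{mean}, the three limits are the norms in $L^2(\cO)$ of
\[
u^1=v^1-\partial_x\Psi^0e_2,\qquad w^1,\qquad P^1=p^1+\pi^0
\]
at time $t$. We must show that none of these functions vanishes identically.

By \eqref{zero} we have $w^0=0$ and $-\mu\Delta_\eta v^0+\nabla_\eta\pi^0+\partial_xp^0e_1=0$. So $\zeta=\rot_\eta v^0$ is harmonic in each cell, and $v^0\not\equiv0$ because $U_0(t)\neq0$. Lemma \ref{rigid} applies at any $x$ for which $h(x,\cdot)$ is not constant.

For the pressure, $\partial_{\eta_2}P^1=\mu\Delta_\eta v^0_2=\mu\partial_{\eta_1}\zeta\not\equiv0$. For the micro-rotation, the last component of the equation of order $\e$ is $-\alpha\Delta_\eta w^1=2\nu_r\zeta\not\equiv0$.

Suppose that $u^1\equiv0$ on $\cO$. Then $v^1_1=0$, so $\Psi^1=0$ and $v^1=0$. Hence $\partial_x\Psi^0=0$ and $\partial_xv^0=0$. The momentum equation of order $\e$ is
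\[
-\mu\Delta_\eta u^1-2\mu\,\partial_x\partial_{\eta_1}v^0+(v^0\cdot\nabla_\eta)v^0+\nabla_\eta\pi^1+(\partial_xp^1+\partial_x\pi^0)e_1=0 ,
\]
and its first two terms vanish. Applying $\rot_\eta$ we find
\[
v^0\cdot\nabla_\eta\zeta=\partial_x\partial_{\eta_2}\pi^0=\mu\Delta_\eta\partial_xv^0_2=0 .
\]
This contradicts Lemma \ref{rigid}.
\end{proof}

\section{Concluding remarks}\label{s6}

For $R_0>0$ the flux in \eqref{rey} is in general a nonlinear function of the pressure gradient, as in \cite{BM}. To see this, let $\kappa_0=0$, and consider a point $(t,x)$ at which the data vanish and $h(x,\cdot)$ is not constant. Let $\bar z$ and $k$ be given by \eqref{z} and \eqref{k} for $G=0$, so that $q=0$ and $\partial_Gq=-k$ at $G=0$. The field $\bar y=\bar v_G+G\bar z$ satisfies $a_0(\bar y,\Theta)=-R_0B(\bar v_G,\bar v_G,\Theta)$ for all $\Theta\in V(Y_x)$. Hence $a_0(\bar y,\bar v_G)=0$, and
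\[
a_0(\bar y,\bar y)=G\,a_0(\bar z,\bar y)=G\,\big(q(t,x,G)+kG\big).
\]
If $\bar y=0$ for some $G\ne0$, then $(z\cdot\nabla)z$ is a gradient, where $z$ is the velocity part of $\bar z$. This means $z\cdot\nabla\rot z=0$, which Lemma \ref{rigid} forbids. So $q(t,x,G)\ne-kG$ for $0<|G|\le KM$.

The condition on the initial data in Theorem \ref{strong}(i) cannot be weakened to $\e^2\log(1+A_\e)=O(1)$. Take $h\equiv1$, with zero forces and wall data. For fields $(u_1(t,X_2),0,w(t,X_2))$ the convection vanishes and the problem is linear. The first eigenvalue $\lambda_\e$ of $a_\kappa$ on such fields is bounded independently of $\e$. An eigenfunction with $A_\e=\exp(c/\e^2)$, $c>0$, gives $|\bar u(t)|_\e=\exp((c-\lambda_\e t)/\e^2)$, which diverges for small $t>0$.

The conditions \eqref{kappa} and $R_0M\le c_*$ play no role for the problem of \cite{BP}. In the larger family of scalings they make the limit flow stable in energy, and we do not claim that they are optimal. We have not treated larger Reynolds numbers, nor three-dimensional films, where the stream function and the first inequality in \eqref{sob} are no longer available.

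\end{document}
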